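# Probabilistic GKAT with Pólya Urns: Periods and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add Pólya urns to ProbGKAT, a language of uninterpreted probabilistic while programs, and locate the limits of reasoning about this form of mutable state. If urns may be refilled, then equivalence is undecidable with two urns, so no effective axiomatisation is complete, and acceptance probabilities cannot in general be approximated. If urns are never refilled, then trace equivalence is many-one equivalent to Kontsevich and Zagier's problem of deciding equality of periods. Finally, we compute a bound on the length of a shortest distinguishing trace in the latter case. This decides equivalence for one urn, and for any number of urns when no draw can be repeated without an intervening action.

## 1 Introduction

Many random processes change their own odds as they run. The standard example is Pólya's urn. It starts with one white and one black ball, and every ball that is drawn goes back in together with a new ball of the same colour. Let `draw(u)` draw from the urn `u` and return `true` on white. Consider these two programs.

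```
while draw(u) do            while flip(1/2) do
    assert draw(u)              assert draw(u)
```

- The left program succeeds when an even number of white balls precedes the first black one. This has probability $\frac1{1\cdot2}+\frac1{3\cdot4}+\frac1{5\cdot6}+\cdots$.
- The right program succeeds when a geometrically distributed number of draws are all white. This has probability $\frac1{1\cdot2}+\frac1{2\cdot2^2}+\frac1{3\cdot2^3}+\cdots$.

Both series sum to $\log 2$, so the programs are equivalent. We would like to know whether such equivalences can be decided, or at least proved from a fixed set of laws.

Each ingredient is well understood by itself. Różowski, Kappé, Kozen, Schmid and Silva [25] introduced ProbGKAT, a probabilistic extension of Guarded Kleene Algebra with Tests [27]. They gave it a complete axiomatisation of bisimilarity and a polynomial-time decision procedure. Staton et al. [30] gave a complete axiomatisation of Pólya urns in programs without loops. The conclusion of [25] singles out Pólya's urn as state that ProbGKAT cannot express, and proposes to look for extensions by mutable state that retain completeness.

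We determine what happens when loops and urns are combined. The answer depends on whether a program may refill an urn. Programs never inspect the contents of an urn, and they have no arithmetic and no comparisons. Our contributions are the following.

- We show that equivalence is undecidable for programs with two refillable urns, even if they perform no actions and terminate almost surely. Hence no recursively enumerable system of axioms or hypotheses is sound and complete, for bisimilarity or for trace equivalence (Section 5).
- We show that programs with refillable urns simulate counter machines with arbitrarily small error, so their acceptance probabilities cannot be approximated (Section 5).
- We show that trace equivalence without refills is many-one equivalent to deciding equality of periods, an open problem posed by Kontsevich and Zagier [17]. This fragment has an effective complete axiomatisation exactly when that problem is decidable (Section 6).
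- We compute a bound on the length of a shortest trace separating two programs without refills, and obtain two unconditional decision procedures (Section 7).

Sections 2 and 3 define the language, and Section 4 develops two programming tools. Section 8 discusses earlier work, and Section 9 lists what remains open. The longer proofs are in the appendix.

## 2 Syntax

Fix finite sets $\mathsf T$ of primitive tests, $\mathsf{Act}$ of actions and $\mathsf{Out}$ of return values, and an infinite supply of *urn names* $u$. *Tests* $b$ are Boolean expressions over $\mathsf T$, including the constants $0$ and $1$. The set $\mathsf{At}$ of *atoms* consists of the truth assignments to $\mathsf T$. Expressions $e,f$ are built as follows, where $r\in[0,1]\cap\mathbb Q$, and $i,j\in\mathbb N$ satisfy $i+j>0$.

| Expression | Reading |
|---|---|
| $p\in\mathsf{Act}$ | do $p$ |
| $b$ | assert $b$ |
| $v\in\mathsf{Out}$ | return $v$ |
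| $e;f$ | $e$, then $f$ |
| $e+_bf$ and $e^{(b)}$ | conditional and loop on the test $b$ |
| $e\oplus_rf$ and $e^{[r]}$ | conditional and loop on `flip(r)` |
| $e\oplus_uf$ and $e^{[u]}$ | conditional and loop on `draw(u)` |
| $\mathsf{new}_{i,j}(u)$ | refill $u$ with $i$ white and $j$ black balls |

The first six rows are ProbGKAT with rational probabilities. We abbreviate $\mathsf{new}_{1,1}$ to $\mathsf{new}$.

**Example 1.** The programs from the introduction are $(1\oplus_u0)^{[u]}$ and $(1\oplus_u0)^{[1/2]}$.

**Example 2.** After $\mathsf{new}_{1,0}(u)$ every draw from $u$ is white, and after $\mathsf{new}_{0,1}(u)$ every draw is black. An urn that is only ever filled in these two ways is therefore a Boolean variable.

**Definition 3.** An expression is

- *closed* if it contains no actions and no primitive tests;
- *simple* if it is closed, contains no return values, and all its loops have the form $g^{[r]}$ with $r<1$;
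- *static* if it has the form $\mathsf{new}_{i_1,j_1}(u_1);\dots;\mathsf{new}_{i_\ell,j_\ell}(u_\ell);e_0$, where $\ell\ge0$, all indices are positive, and $e_0$ contains no refill.

## 3 Operational semantics

We first describe runs in terms of balls. We then replace each urn by a coin of random bias, which is the description used in the proofs.

**Flowcharts.** An expression compiles in the usual way to a finite flowchart with an entry node. Its inner nodes are actions, tests, coin flips, draws and refills. Its exits are labelled $\checkmark$ (normal termination), $\times$ (a failed assertion), or a return value.

A run is driven by a sequence of atoms $\alpha_0\alpha_1\cdots$, and starts with one ball of each colour in every urn. After $n$ actions, tests are evaluated at $\alpha_n$. A draw from an urn with $i$ white and $j$ black balls is white with probability $i/(i+j)$, and adds a ball of the colour drawn. A refill overwrites the contents of its urn. An expression is *productive* if every cycle of its flowchart that contains a draw also contains an action.

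**Definition 4.** A *trace of length $n$* is a sequence $\tau=\alpha_0p_1\alpha_1\cdots p_n\alpha_n\,o$, with $\alpha_i\in\mathsf{At}$, $p_i\in\mathsf{Act}$ and $o\in\{\checkmark\}\cup\mathsf{Out}$. Let $[\![e]\!](\tau)$ be the probability that a run driven by these atoms performs exactly $p_1,\dots,p_n$ and exits with $o$. Expressions $e$ and $f$ are *trace equivalent* if $[\![e]\!]=[\![f]\!]$.

Summing over the steps between actions turns an expression into an automaton of the kind used in [25], now with countably many states. As in that paper, divergence between actions counts as $\times$. A closed expression has no action transitions, so it is described by its distribution over exits. On closed expressions, bisimilarity and trace equivalence therefore coincide, and we just say *equivalent*.

We write $\mathsf{acc}(e)$ for the probability that a closed expression exits with $\checkmark$. By structural induction, simple expressions terminate almost surely. Two simple expressions are equivalent exactly when they have the same value of $\mathsf{acc}$.

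**Hidden biases.** Let $\beta_{i,j}$ be the Beta distribution on $[0,1]$, with density proportional to $\theta^{i-1}(1-\theta)^{j-1}$. Let $\beta_{i,0}$ and $\beta_{0,j}$ be the point masses at $1$ and $0$. In the *bias semantics*, the state of an urn $u$ is a number $\theta_u$, initially uniform. A draw is white with probability $\theta_u$ and leaves it unchanged. The instruction $\mathsf{new}_{i,j}(u)$ samples $\theta_u$ afresh from $\beta_{i,j}$. The next fact is classical [19, 30].

**Lemma 5.** *Every finite path of a flowchart has the same probability in both semantics.*

*Proof.* Group the draws from each urn according to the last preceding refill. Suppose a group starts from contents $(i,j)$ and shows a given sequence of $m$ white and $n$ black balls. It contributes the factor
$$\frac{i(i+1)\cdots(i+m-1)\cdot j(j+1)\cdots(j+n-1)}{(i+j)(i+j+1)\cdots(i+j+m+n-1)}=\int\theta^m(1-\theta)^n\,d\beta_{i,j}(\theta).$$
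The two sides are its contributions in the two semantics. ∎

We use the bias semantics from now on.

## 4 Gadgets and their properties

Both of our exact lower bounds need programs whose acceptance probability is a prescribed function of the biases.

**Rational coins.** Write $I=[0,1]$. A *regular function* on $I^k$ is a quotient of polynomials over $\mathbb Q$ whose denominator has no zero on the closed cube. A *gadget* for $\rho$ is a simple expression without refills that accepts with probability $\rho(\theta)$ whenever its urns have biases $\theta\in I^k$. The following lemma adapts the block simulation of Mossel and Peres [21] to structured programs.

**Lemma 6.** *Given a strictly positive regular function $\rho$, one can compute $\varepsilon_0>0$, and a gadget for $\varepsilon\rho$ for each rational $\varepsilon\in(0,\varepsilon_0)$.*

**Sums over paths.** Expressions cannot jump, but the usual state elimination for probabilistic regular expressions [26] lets them follow a graph at random.

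**Lemma 7.** *Let a finite directed multigraph have $m$ edges, each labelled by a simple expression. Let $s,s'$ be nodes, and put $\kappa=1/(m+3)$. One can compute a simple expression $E$, using only the urns and refill instructions of the labels, such that*
$$\mathsf{acc}(E)=\sum_{\gamma:\,s\to s'}\kappa^{|\gamma|+2}\,\mathsf{acc}(g_\gamma).$$
*The sum ranges over paths, and $g_\gamma$ is the sequential composition of the labels along $\gamma$.*

**Going round the circle.** We will use the function
$$\zeta(t)=\left(\frac{1+\mathrm it}{1-\mathrm it}\right)^4=e^{8\mathrm i\arctan t}.$$
Its real and imaginary parts are regular, and it traverses the unit circle once as $t$ goes from $0$ to $1$. Substituting $\varphi=8\arctan t$ shows that, for $n\in\mathbb Z$,
$$\int_0^1\zeta(t)^n\,\frac{dt}{1+t^2}=\begin{cases}\pi/4&n=0,\\0&n\neq0.\end{cases}\tag{1}$$

## 5 Incompleteness

Equation (1) suggests storing a counter in the exponent of $\zeta(\theta_u)$. Refilling $u$ integrates the old bias out, which tests the counter for zero.

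**Counter automata.** A *counter automaton* is a finite graph with an initial and a final node. Its edges are labelled $\mathsf{inc}_j$, $\mathsf{dec}_j$ or $\mathsf{test}_j$, for $j\in\{1,2\}$. We require every path from the initial to the final node to end with $\mathsf{test}_1\mathsf{test}_2$. The two counters range over $\mathbb Z$ and start at zero. Such a path is *valid* if counter $j$ is zero at every occurrence of $\mathsf{test}_j$.

**Lemma 8.** *Existence of a valid path in a counter automaton is $\Sigma^0_1$-hard.*

**Theorem 9 (Undecidability).** *Equivalence is $\Pi^0_1$-complete for simple expressions that use two urns and no refills other than $\mathsf{new}_{1,1}$.*

*Proof.* The probabilities of accepting and of rejecting within $n$ steps are computable rationals, and their sum tends to $1$. So $\mathsf{acc}$ is a computable real, and equivalence is in $\Pi^0_1$.

For hardness, take a counter automaton with initial node $q_0$ and final node $q_f$. Give each edge $t$ a complex weight $w_t(\theta_1,\theta_2)$ according to its label:
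$$\mathsf{inc}_j\mapsto\zeta(\theta_j),\qquad\mathsf{dec}_j\mapsto\zeta(\theta_j)^{-1},\qquad\mathsf{test}_j\mapsto\frac1{1+\theta_j^2}.$$
All weights have modulus at most $1$. Hence $w_t=\sum_{m=0}^3\mathrm i^m\rho_{t,m}$, where the functions
$$\rho_{t,0}=2+\operatorname{Re}w_t,\qquad\rho_{t,1}=2+\operatorname{Im}w_t,\qquad\rho_{t,2}=\rho_{t,3}=2$$
are regular and strictly positive. Lemma 6 gives gadgets $g_{t,m}$ for $\varepsilon\rho_{t,m}$, with a common $\varepsilon$.

Form a graph with nodes $(q,h)$, where $q$ is a node of the automaton and $h\in\mathbb Z/4$. For each edge $t:q\to q'$ and all $h,m$, add an edge $(q,h)\to(q',h+m)$. Label it $g_{t,m};\mathsf{new}(u_j)$ if $t$ is labelled $\mathsf{test}_j$, and $g_{t,m}$ otherwise. Let $E_h$ be the expression that Lemma 7 gives for the nodes $(q_0,0)$ and $(q_f,h)$.

The four sums in Lemma 7 converge absolutely. Grouping paths by their projection to the automaton gives
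$$\sum_{h=0}^3\mathrm i^h\,\mathsf{acc}(E_h)=\kappa^2\sum_{\gamma:\,q_0\to q_f}(\kappa\varepsilon)^{|\gamma|}\;\mathbb E\Big[\prod_{t\text{ along }\gamma}w_t\Big].$$
Here each $w_t$ is evaluated at the current biases, and $\theta_j$ is resampled after every $\mathsf{test}_j$.

The occurrences of $\mathsf{test}_j$ cut the instructions for counter $j$ into segments. Each segment ends with a test and has its own independent uniform bias. A segment that changes the counter by $n$ contributes the integral (1). The expectation is therefore $(\pi/4)^{\#\text{tests}}$ if $\gamma$ is valid, and $0$ otherwise. Taking real parts,
$$\mathsf{acc}(E_0)-\mathsf{acc}(E_2)=\kappa^2\sum_{\gamma\text{ valid}}(\kappa\varepsilon)^{|\gamma|}(\pi/4)^{\#\text{tests in }\gamma}.$$
So $E_0$ and $E_2$ are equivalent exactly when no valid path exists. Lemma 8 finishes the proof. ∎

**Corollary 10 (Incompleteness).** *No proof system with a recursively enumerable set of theorems is sound and complete for bisimilarity, or for trace equivalence, of expressions with two refillable urns.*

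**Approximation.** The programs in Theorem 9 have computable acceptance probabilities, and only the exact comparison is hard. With unrestricted loops, approximation fails too.

**Theorem 11.** *Given a two-counter machine and a rational $\delta>0$, one can compute a closed expression $e$ with $\mathsf{acc}(e)\ge1-\delta$ if the machine halts, and $\mathsf{acc}(e)\le\delta$ otherwise. It uses four urns, together with Boolean variables as in Example 2. In particular, no algorithm approximates $\mathsf{acc}$ to within $1/3$.*

The proof stores counter values in ratios of the numbers $-\log\theta_u$. Rejection sampling produces a fresh urn whose bias is roughly the square of an existing one, which doubles such a number. Every step scales all of them up, so the relative errors are summable.

## 6 Periods

We now forbid refills during the computation. This leaves finitely many hidden biases, and trace probabilities become finite-dimensional integrals.

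**The equality problem.** A real *period* is the value of an absolutely convergent integral of a rational function over a semialgebraic set, both defined over $\mathbb Q$. Kontsevich and Zagier ask for an algorithm that decides whether two such integrals are equal [17, Problem 1]. Viu-Sos [32, Section 2] gives an algorithm that rewrites any such integral as the difference of the volumes of two compact semialgebraic sets. We may therefore state their problem as follows.

> **Period equality.** Given two bounded semialgebraic subsets of $\mathbb R^n$, defined over $\mathbb Q$, decide whether their volumes are equal.

**Theorem 12.** *Trace equivalence of static expressions is many-one equivalent to period equality. Hardness holds already for simple expressions without refills, and therefore also for bisimilarity.*

We prove one lemma for each direction.

**From programs to periods.** Let $e,f$ be static expressions whose urns are among $u_1,\dots,u_k$. Put
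$$h(\tau)=[\![e]\!](\tau)-[\![f]\!](\tau),\qquad c_n=\sum_{\tau\text{ of length }n}h(\tau)^2,\qquad z_0=\frac1{2|\mathsf{At}|}.$$

**Lemma 13.** *Each $h(\tau)$ is the integral over $(0,1)^k$ of a computable bounded rational function. This function is a polynomial if $e$ and $f$ are productive. Moreover, one can compute a row $\Lambda$, a square matrix $K$ and a column $\Gamma$ over $\mathbb Q(x_1,\dots,x_{2k})$ such that:*

1. *their entries are bounded on $(0,1)^{2k}$, and have a computable common denominator $D$ without zeros there;*
2. *on that cube, $K$ is nonnegative and its row sums are at most $|\mathsf{At}|$;*
3. *for $|z|\le z_0$,*
$$G(z):=\sum_{n\ge0}c_nz^n=\int_{(0,1)^{2k}}R(z,x)\,dx,\qquad\text{where }R=\Lambda(1-zK)^{-1}\Gamma.$$

*Proof.* Fix biases $\theta\in(0,1)^k$ and an atom $\alpha$. After the initial refills, the steps taken before the next action or exit form a finite Markov chain. Its transition probabilities are polynomials in $\theta$, and which of them are positive does not depend on $\theta$.

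Delete the nodes from which neither an action nor an exit is reachable. The remaining chain is transient, so Cramer's rule computes its absorption probabilities, with a denominator that has no zero in $(0,1)^k$. Let $M_{\alpha,p}(\theta)_{s,s'}$ be the probability that, from node $s$, the next action is $p$ and leads to node $s'$. Let $N_{\alpha,o}(\theta)_s$ be the probability of exiting with $o$ before any action. For productive expressions no draw is repeated between actions, so these are polynomials.

Take the disjoint union of the two flowcharts. Let $\lambda(\theta)$ be the row whose only nonzero entries are at the two nodes where the initial refills end. There it holds the joint density of the biases of $e$, and minus that of $f$. These densities are polynomials, and
$$h(\alpha_0p_1\cdots p_n\alpha_no)=\int\lambda\,M_{\alpha_0,p_1}\cdots M_{\alpha_{n-1},p_n}N_{\alpha_n,o}\,d\theta.$$
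Now put $x=(\theta,\theta')$ and
$$\Lambda=\lambda(\theta)\otimes\lambda(\theta'),\qquad K=\sum_{\alpha,p}M_{\alpha,p}(\theta)\otimes M_{\alpha,p}(\theta'),\qquad\Gamma=\sum_{\alpha,o}N_{\alpha,o}(\theta)\otimes N_{\alpha,o}(\theta').$$
Then $c_n=\int\Lambda K^n\Gamma\,dx$. Each $\sum_pM_{\alpha,p}$ is substochastic, which gives (2). Hence the geometric series in $zK$ converges uniformly, which gives (3). ∎

**From periods to programs.** Lemma 6 needs integrands with no singularities on the closed cube. This can be arranged at the cost of a factor $\pi$.

**Lemma 14.** *Given bounded semialgebraic sets $S_1,S_2\subseteq\mathbb R^n$ defined over $\mathbb Q$, one can compute a regular function $\rho$ on $I^{n+1}$ with*
$$\int_{I^{n+1}}\rho=\pi\,(\operatorname{vol}S_1-\operatorname{vol}S_2).$$

*Proof of Theorem 12.* All $c_n$ are nonnegative, so $e$ and $f$ are trace equivalent exactly when $G(z_0)=0$. By Lemma 13, this says that the bounded semialgebraic sets
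$$\{(x,y)\in(0,1)^{2k}\times\mathbb R:0<y<R(z_0,x)\}\quad\text{and}\quad\{(x,y)\in(0,1)^{2k}\times\mathbb R:R(z_0,x)<y<0\}$$
have the same volume.

Conversely, given $S_1$ and $S_2$, take $\rho$ from Lemma 14 and a rational $C>\max|\rho|$. Lemma 6 gives a gadget $g$ for $\varepsilon(C+\rho)$, where we choose $\varepsilon$ with $\varepsilon C\le1$. The initial biases are uniform, so
$$\mathsf{acc}(g)=\varepsilon C+\varepsilon\pi\,(\operatorname{vol}S_1-\operatorname{vol}S_2).$$
Thus $g$ is equivalent to $1\oplus_{\varepsilon C}0$ exactly when the volumes agree. ∎

**Corollary 15.** *Trace equivalence of static expressions has a sound and complete recursively enumerable axiomatisation if and only if period equality is decidable.*

*Proof.* Volumes of bounded semialgebraic sets are computable reals, so inequivalence is recursively enumerable by Theorem 12. An axiomatisation as stated would make equivalence, and hence period equality, decidable. Conversely, if equivalence is decidable, the true equations can be taken as axioms. ∎

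## 7 Decidability

The reduction in Theorem 12 uses one integral in twice as many variables as there are urns. To obtain algorithms, we reduce equivalence to finitely many individual traces. No assumption about periods is needed for this.

**Theorem 16.** *Given static expressions $e$ and $f$, one can compute a number $N$ with the following property: if they agree on all traces of length at most $N$, then they are trace equivalent.*

The proof finds a nonzero linear differential equation over $\mathbb Q[z]$ for the series $G$ of Lemma 13. The index of the first nonzero coefficient of $G$ must then be a root of a computable polynomial.

**Deciding equivalence.** We use Baker's theorem in the following form [2, Theorem 3.1]. Given algebraic numbers $\eta_0,\dots,\eta_m$ and specified logarithms $\ell_1,\dots,\ell_m$ of nonzero algebraic numbers, one can compute $\delta>0$ such that $\eta_0+\sum_j\eta_j\ell_j$ is either zero or of modulus at least $\delta$. Numerical evaluation then decides whether this *linear form in logarithms* vanishes.

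**Corollary 17.** *Trace equivalence is decidable (i) for static expressions with one urn, and (ii) for productive static expressions with any number of urns.*

*Proof.* By Theorem 16, it suffices to test finitely many numbers $h(\tau)$ for zero. In case (ii), Lemma 13 shows that they are computable rationals. In case (i), each is the integral over $(0,1)$ of a bounded rational function, which has no pole on $[0,1]$. Partial fractions express it as a linear form in logarithms. ∎

**One refillable urn.** Under a standard conjecture, the two urns in Theorem 9 are necessary. We need only one consequence of Schanuel's conjecture: logarithms of algebraic numbers that are linearly independent over $\mathbb Q$ are algebraically independent.

**Proposition 18.** *Assuming Schanuel's conjecture, equivalence of closed expressions with one refillable urn is decidable.*

## 8 Related work

The two closest papers are the ones whose languages we combine. ProbGKAT [25] has no mutable state. The Beta–Bernoulli calculus of Staton et al. [30] has urns but no iteration, and is complete for its measure-theoretic semantics. Iterating a continuation that takes urns as parameters gives the effect of our refills, so Corollary 10 limits extensions of that calculus by tail recursion. Mutable Boolean variables, by contrast, can be added to Kleene algebra with tests without losing completeness [13]. Generating functions decide equivalence for certain probabilistic loops over integer variables [9], and [18] studies loop equivalence through kernels.

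Simulating one coin with another is the subject of Bernoulli factories [15]. Mossel and Peres [21] treat rational functions by finite automata. Paes Leme and Schneider [23] show that, in several variables, not every rational function with a Bernoulli factory has a finite-automaton one. Lemma 6 concerns only functions that are regular and positive on the closed cube. Flajolet, Pelletier and Soria [11] use hidden uniform variables to simulate integrals, and obtain coins for constants such as $\log2$ and multiples of $\zeta(3)$. Theorem 12 shows that every identity between periods arises as an equivalence of programs of this kind.

Ayoub [1] represents periods as integrals over cubes of algebraic functions without singularities, and Viu-Sos [32] represents them effectively as volumes. Writing an algebraic function as a residue of a rational one goes back to Furstenberg [12] and to Denef and Lipshitz [10]. Lemma 14 combines these ideas, and we prove it in the effective form that we need.

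Sums of squares are a familiar device for testing equivalence of weighted automata [16, 31]. Bostan et al. [6] use holonomic generating functions to bound witnesses of non-inclusion for weakly unambiguous Parikh automata. The symbolic exponent that removes boundary terms in our proof of Theorem 16 follows Bernstein [3] and Oaku [22]. Lemma 8 uses Minsky's encoding [20]. Making the errors of a noisy counter simulation summable, as in Theorem 11, is also how stochastic reaction networks achieve universality [28].

## 9 Conclusion and Future Work

We have studied the extension of ProbGKAT by Pólya urns. With two refillable urns, no effective set of hypotheses restores completeness. Without refills, completeness for trace equivalence is attainable exactly when equality of periods is decidable. Trace equivalence without refills is decidable unconditionally for one urn and for productive programs.

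The classification has gaps. We do not decide period equality, so the general static case is characterised but not solved. For static programs with actions, we prove a lower bound for bisimilarity but no matching upper bound. Proposition 18 is conditional and covers only closed programs. Our algorithms use unbounded search, and we give no complexity bounds.

The proofs of Theorems 9 and 11 rely on urns whose lifetimes overlap without being nested. Local declarations inside loops produce only nested lifetimes. They lie between the two settings studied here, and are a natural next case.

## A Proofs from Section 4

**Proof of Lemma 6.** First let $P$ be a polynomial with $0<P<1$ on $I^k$. For large $N$, expand it in the Bernstein basis:
$$P(\theta)=\sum_{j\in\{0,\dots,N\}^k}b_j\prod_{l=1}^k\binom N{j_l}\theta_l^{j_l}(1-\theta_l)^{N-j_l}.$$
The monomial $\prod_l\theta_l^{m_l}$ has coefficients $\prod_l\binom{j_l}{m_l}/\binom N{m_l}$. Hence $b_j=P(j/N)+O(1/N)$ uniformly in $j$, and by search we find an $N$ for which all $b_j$ lie in $[0,1]$. A gadget for $P$ is the decision tree that draws $N$ times from each urn, and then runs $1\oplus_{b_j}0$, where $j$ lists the numbers of white balls.

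Now write $\rho=P/Q$. The cube is connected, so after a change of sign and a rescaling we have $P>0$ and $0<Q<1$ on it. Choose a rational $r$ with $\max(1-Q)<r<1$, and choose $\varepsilon_0$ with $\varepsilon_0\max P<1-r$. These choices are effective [24]. Let $g$ and $g'$ be gadgets for the polynomials $(1-Q)/r$ and $\varepsilon P/(1-r)$. Then $g^{[r]};g'$ accepts with probability
$$\sum_{n\ge0}(1-r)\,r^n\Big(\frac{1-Q}r\Big)^n\,\frac{\varepsilon P}{1-r}=\frac{\varepsilon P}Q.\qquad∎$$

**Proof of Lemma 7.** Let $\langle g\rangle$ be the subprobability kernel on bias vectors that describes the accepting runs of $g$. Then
$$\langle g;g'\rangle=\langle g\rangle\langle g'\rangle,\qquad\langle g\oplus_rg'\rangle=r\langle g\rangle+(1-r)\langle g'\rangle,\qquad\langle g^{[r]}\rangle=(1-r)\sum_{n\ge0}r^n\langle g\rangle^n.$$
Add a source with an edge to $s$, and a sink with an edge from $s'$, both labelled $1$. Give every edge the coefficient $\kappa$. An edge with coefficient $a$ and label $g$ stands for the kernel $a\langle g\rangle$. We preserve the sum, over paths from source to sink, of the products of these kernels. We also keep the total coefficient leaving each node below $1$.

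Two parallel edges $(a,g)$ and $(a',g')$ merge into $(a+a',\,g\oplus_{a/(a+a')}g')$. Suppose all parallel edges are merged, and let $q$ be a node of the original graph. Let $(a,g)$ be its self-loop, taking $a=0$ and $g=1$ if there is none. Remove $q$. For each other incoming edge $(a',g')$ and each other outgoing edge $(a'',g'')$, add a bypass
$$\Big(\frac{a'a''}{1-a},\;g';g^{[a]};g''\Big).$$
Its kernel is the sum over all numbers of traversals of the self-loop. The coefficients $a''$ sum to less than $1-a$, so no outgoing total increases.

Eventually at most one edge $(a,g)$ remains. Take $E=g\oplus_a0$, or $E=0$ if there is no edge. ∎

## B Proofs from Section 5

**Proof of Lemma 8.** We reduce from halting of two-counter machines started with empty counters [20]. Represent the counter values $(m,n)$ by the pair $(2^m3^n,0)$. Let $T(a,b,c,d)$ be a graph whose paths spell
$$\mathsf{dec}_1^{\,a}\;(\mathsf{dec}_1^{\,b}\,\mathsf{inc}_2^{\,c})^*\;\mathsf{test}_1\;(\mathsf{dec}_2\,\mathsf{inc}_1)^*\;\mathsf{test}_2\;\mathsf{inc}_1^{\,d}.$$
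Starting from $(X,0)$, both tests can be passed exactly when $X=a+bt$ for some $t\in\mathbb N$. The result is then $(ct+d,0)$.

For the machine counter encoded by the prime $\ell\in\{2,3\}$:

- $T(0,1,\ell,0)$ increments it;
- $T(0,\ell,1,0)$ checks that it is positive and decrements it;
- a choice among $T(a,\ell,\ell,a)$, for $0<a<\ell$, checks that it is zero.

Replace each machine instruction by these graphs. Begin with $\mathsf{inc}_1$, and follow the halting instruction by $\mathsf{dec}_1^*\,\mathsf{test}_1\mathsf{test}_2$. A valid path exists exactly when the machine halts. ∎

**Proof of Theorem 11.** We describe a finite flowchart. It becomes an expression by keeping the program counter in Boolean variables and using a single loop [7].

*Races.* Suppose we can flip coins with success probabilities $\sigma,\sigma'>0$. To *race* them, repeatedly choose one with a fair coin and flip it, until some flip succeeds. The first coin wins with probability $\sigma/(\sigma+\sigma')$. Any monomial in the biases is available as a coin, by a conjunction of draws.

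*Approaching a bias.* Let $\sigma$ be a coin that does not involve the urn $u$. To *approach* $\sigma$, refill $u$ and race $\sigma$ against $\theta_u$ twice. Repeat this until $\sigma$ wins both races. The procedure terminates almost surely. Given the past and the other biases, the final $\theta_u$ has density proportional to $\sigma^2/(\sigma+\theta)^2$, so
$$\Pr[\theta_u\le y]=\frac{(1+\sigma)y}{\sigma+y}\qquad(0\le y\le1).$$
This is at most $2y/\sigma$, and its complement is at most $\sigma/y$. Hence the error $\eta=\log\sigma-\log\theta_u$ satisfies
$$\Pr[|\eta|>d]\le3e^{-d}.\tag{2}$$

*The simulation.* Three urns play the roles $0,1,2$, and the fourth is spare. The finite control records which urn has which role. Write $\theta_j$ for the bias in role $j$, and $x_j=-\log\theta_j$.

Initialise each role by approaching the constant $2^{-N}$, and put $T=N\log2$. To *square* role $j$, approach $\theta_j^2$ with the spare urn, which then takes over that role. Let $n_j$ count the squarings of role $j$. Counter $j\in\{1,2\}$ is represented by $n_j-n_0$.

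- To increment counter $j$, square role $j$.
- To decrement counter $j$, square the other two roles.
- To test counter $j$, race $\theta_j^2$ against $\theta_0^3$, and report zero if the former wins.

After each instruction, square all three roles. Thus $n_0\ge t$ after $t$ instructions. Accept when the halting instruction is reached.

*Errors.* Number the approaches for each role from $0$. Say that approach $n$ *fails* if its error exceeds $(n+1)T/100$ in modulus. Say that a test fails if its answer is wrong. Before the first failure,
$$\Big|\frac{x_j}{2^{n_j}T}-1\Big|\le\sum_{n\ge0}\frac{n+1}{100\cdot2^n}=0.04.$$
A test of counter $j$ reports zero with probability $1/(1+e^{2x_j-3x_0})$. Before the first failure, the exponent is at most $-0.8\cdot2^{n_0}T$ if the counter is zero. It is at least $0.72\cdot2^{n_0}T$ if the counter is positive. Together with (2), this bounds the probability of ever failing by
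$$9\sum_{n\ge0}e^{-(n+1)T/100}+\sum_{t\ge0}e^{-2^tT/2}.$$
We can compute an $N$ that makes this smaller than $\delta$. Almost every run without a failure accepts if and only if the machine halts. ∎

## C Proofs from Section 6

Semialgebraic sets and maps in this section are defined over the real algebraic numbers. A *Nash map* is an analytic semialgebraic map. A *Nash $d$-cube* is the restriction to $I^d$ of a Nash map defined on a neighbourhood of $I^d$.

A *semialgebraic $d$-chain* is a finite integer combination of bounded oriented $d$-dimensional Nash submanifolds. Two chains are identified if they give the same integral for every smooth $d$-form. The boundary of a semialgebraic chain is again one, and Stokes' formula holds [8].

**Lemma 19.** *Let $C$ be a semialgebraic $d$-chain in $\mathbb R^n$, and let $U$ be an open neighbourhood of its support. Then $C$ is an integer combination of Nash $d$-cubes with images in $U$.*

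*Proof.* We use induction on $d$. The case $d=0$ is immediate. After a cell decomposition, we may assume that $C$ is a single oriented cell $S$ whose closure lies in $U$. Its Zariski closure $Z$ has dimension $d$. By resolution of singularities [14], there is a proper morphism $\nu:\tilde Z\to Z$ from a nonsingular variety that is an isomorphism over the nonsingular locus of $Z$.

Up to a set of lower dimension, $S$ lifts to a semialgebraic subset of $\tilde Z(\mathbb R)$ whose closure is compact and lies in $\nu^{-1}(U)$. Cover this closure by finitely many Nash charts $\psi:W\to\nu^{-1}(U)$, with $W\subseteq\mathbb R^d$ an open ball, so that the images of slightly smaller balls still cover it. Cutting the lift into pieces shows that $C$ is a sum of images under $\nu\psi$ of semialgebraic $d$-chains $C'$ with compact support in $W$. It suffices to treat each $C'$ inside $W$.

Assume that $W$ is centred at the origin. By induction, $\partial C'=\sum_jm_j\phi_j$ for Nash $(d-1)$-cubes $\phi_j$ in $W$. The cones $\hat\phi_j(t,y)=t\,\phi_j(y)$ are Nash $d$-cubes in $W$. Every smooth $d$-form $\omega$ on $\mathbb R^d$ is closed, so it has the radial primitive $\omega'$ given by the Poincaré lemma. By Stokes' formula and the definition of $\omega'$,
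$$\int_{C'}\omega=\int_{\partial C'}\omega'=\sum_jm_j\int_{\phi_j}\omega'=\sum_jm_j\int_{\hat\phi_j}\omega.$$
Hence $C'=\sum_jm_j\hat\phi_j$. ∎

**Proof of Lemma 14.** We first show that $\rho$ exists, and then that it can be found.

*Removing the domain.* Give the interiors of $S_1$ and $S_2$ the standard orientation. Lemma 19 writes their difference as $\sum_jm_j\phi_j$ for Nash $n$-cubes $\phi_j$. So the Nash function $F=\sum_jm_j\det D\phi_j$ satisfies
$$\int_{I^n}F=\operatorname{vol}S_1-\operatorname{vol}S_2.$$

*Making the integrand rational.* By the Artin–Mazur theorem [5, Theorem 8.4.4], near any $x_0\in I^n$ the function $F$ is one coordinate of a Nash solution $y(x)$ of a square polynomial system $\Phi(x,y)=0$ with $\det(\partial\Phi/\partial y)\ne0$. We may take the coefficients of $\Phi$ to be rational, by adding a generator of their number field as a further unknown, with its minimal polynomial as a further equation.

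Inverting the Jacobian then gives an étale $\mathbb Q[x]$-algebra. Such an algebra is locally of the form $(\mathbb Q[x,w]/(P))[1/B]$, with $\partial_wP$ invertible [29]. Hence there are $P,A,B\in\mathbb Q[x,w]$ and a real analytic simple root $w(x)$ of $P(x,\cdot)$ such that, near $x_0$,
$$B(x,w(x))\neq0\qquad\text{and}\qquad F(x)=\frac{A(x,w(x))}{B(x,w(x))}.$$
Choose a small complex disc around $w(x_0)$, with rational centre $c$ and rational radius $r$. For $x$ near $x_0$, the root $w(x)$ lies in its interior, and the closed disc contains no other zero of $P(x,\cdot)$ and no zero of $B(x,\cdot)$.

Put $H=A\,\partial_wP/(BP)$. We apply the residue theorem along $w=c+r\zeta(t)$, using $\zeta'(t)=8\mathrm i\,\zeta(t)/(1+t^2)$. This gives
$$\pi F(x)=\int_0^1\operatorname{Re}\frac{4r\,\zeta(t)\,H(x,c+r\zeta(t))}{1+t^2}\,dt.\tag{3}$$
The integrand is a rational function over $\mathbb Q$, with no pole for $x$ near $x_0$ and $t\in I$.

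By compactness, $I^n$ can be subdivided into finitely many closed boxes with rational vertices, on each of which a formula (3) holds. Rescale each box to $I^n$, multiply its integrand by the volume of the box, and add the results. This is the required $\rho$.

*Effectivity.* Enumerate all candidates for the integers $m_j$, the semialgebraic maps $\phi_j$, the boxes, and the data $P,A,B,c,r$. Include in each candidate a bound on the size of the fibres of the $\phi_j$ over regular values. Check the following conditions.

1. Each $\phi_j$ is continuously differentiable near $I^n$ and respects the bound.
2. For all $y$ outside a set with empty interior,
$$\sum_jm_j\sum_{x\in\phi_j^{-1}(y)}\operatorname{sgn}\det D\phi_j(x)=\mathbf 1_{S_1}(y)-\mathbf 1_{S_2}(y).$$
3. On each box, the conditions on the disc hold, and $F=A/B$ at the root of $P$ in that disc.

These are first-order statements about the reals, so they are decidable [24]. By the change of variables formula and the residue theorem, any candidate that passes gives a correct $\rho$. We have shown that some candidate passes. ∎

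## D Proofs from Section 7

**Proof of Theorem 16.** Take $R$, $K$, $D$ and $G$ from Lemma 13, and put
$$B=D^2\prod_{i=1}^{2k}x_i(1-x_i),\qquad\Delta=\det(D\cdot\mathrm{Id}-zDK).$$
Both are polynomials. The polynomial $B$ is positive on the open cube and zero on its boundary.

*A telescoping identity.* Let $s$ be an indeterminate, and let $\mathbb K=\mathbb Q(s,z)$. By Bernstein's theorem, $\mathcal M=\mathbb K[x,(B\Delta)^{-1}]\,B^s$ is a holonomic module over the Weyl algebra in $x$ over $\mathbb K$. Consequently, $\mathcal M/\sum_i\partial_{x_i}\mathcal M$ has finite dimension over $\mathbb K$ [3; 4, Chapter 1].

All the elements $B^s\,\partial_z^jR$ lie in $\mathcal M$, so their classes are linearly dependent. After clearing denominators, we obtain a nonzero operator $L=\sum_j\ell_j(s,z)\,\partial_z^j$, with $\ell_j\in\mathbb Q[s,z]$, and elements $C_i\in\mathbb Q[s,z,x,(B\Delta)^{-1}]$ such that
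$$B^s\,LR=\sum_i\partial_{x_i}(B^sC_i).\tag{4}$$
Dividing (4) by $B^s$ gives an identity of rational functions. We can therefore find $L$ by enumeration.

*Integrating it.* Fix a real $z$ with $|z|\le z_0$. The eigenvalues of $zK$ have modulus at most $1/2$, so $\det(1-zK)$ is bounded away from zero on the open cube. Also, $1/|D|$ is at most a constant multiple of $1/B$. It follows that the $C_i$ and their first derivatives in $x$ are $O(B^{-a})$, for some $a$ independent of $s$.

For large real $s$, the functions $B^sC_i$ thus have bounded derivatives and tend to zero at the boundary. Integrating (4) gives
$$\sum_j\ell_j(s,z)\int B^s\,\partial_z^jR\,dx=0.\tag{5}$$
Each $\partial_z^jR$ is bounded on the open cube. Hence the left side of (5) is holomorphic for $\operatorname{Re}s>0$, and so it vanishes throughout that half-plane.

Divide $L$ by the largest power of $s$ that divides all the $\ell_j$, and let $s$ decrease to $0$. By dominated convergence, we obtain a computable nonzero operator $L_0\in\mathbb Q[z]\langle\partial_z\rangle$ with $L_0G=0$.

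*Bounding the first nonzero coefficient.* Write $L_0=\sum_{\mu\ge\mu_0}z^\mu\,Q_\mu(z\partial_z)$, a finite sum with $\mu_0\in\mathbb Z$, polynomials $Q_\mu$, and $Q_{\mu_0}\neq0$. Suppose that $c_n$ is the first nonzero coefficient of $G$. The coefficient of $z^{n+\mu_0}$ in $L_0G$ is then $Q_{\mu_0}(n)\,c_n$, so $Q_{\mu_0}(n)=0$.

Let $N$ be the largest nonnegative integer root of $Q_{\mu_0}$, or $0$ if there is none. If $e$ and $f$ agree on traces of length at most $N$, then $c_0=\dots=c_N=0$. Hence $G=0$, and the expressions are trace equivalent. ∎

**Proof of Proposition 18.** Treat the entry of each flowchart as a refill. There is only one urn, so a refill erases all information about the past. Observing a run only at refills and exits therefore gives a finite Markov chain.

Each transition probability of this chain is either rational or the integral over $(0,1)$ of a bounded rational function, as in Lemma 13. In both cases it is a linear form in logarithms, so we can decide whether it is zero. Delete the states that cannot reach an exit, and apply Cramer's rule. Equivalence becomes a finite list of conditions $P(\ell_1,\dots,\ell_m)=0$. Here $P$ is a polynomial with algebraic coefficients, and the $\ell_j$ are specified logarithms of algebraic numbers.

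For each condition, run two searches in parallel.

- The first evaluates $P(\ell)$ with increasing precision, and stops if it finds the value to be nonzero.
- The second enumerates the $\mathbb Q$-linear relations among the $\ell_j$, checking each by Baker's theorem. It stops if $P$ vanishes identically on the subspace defined by the relations found so far.

Either answer is correct. If $P(\ell)\ne0$, the first search stops. If $P(\ell)=0$, Schanuel's conjecture implies that $P$ vanishes on the subspace defined by all the relations, so the second search stops. ∎
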